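\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1in, left=.85in, right=.85in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title{A Direct Construction of Pulsating Fronts\\ in a 2D Reactive Boussinesq System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Henderson proved that the reactive Boussinesq system with an ignition nonlinearity, a linearized fluid equation and no stress boundary conditions has a pulsating front in every smooth periodic planar cylinder. We give a short proof of this theorem. The front and its speed come from one application of Schauder's fixed point theorem in the whole cylinder, with no finite domain problem, no regularization and no degree theory. We also recover Henderson's criterion for the temperature behind the front to equal one, and we extend it to the endpoint exponent.
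\end{abstract}

\section{Introduction}

We give a new proof of the existence of pulsating fronts, due to Henderson~\cite{Hen}, for a temperature $T$ and a fluid velocity $u=(u_1,u_2)$ that satisfy
\begin{equation}\label{pde}
	\begin{split}
		T_t + u \cdot \nabla T &= \Delta T + f(X,T)\\
		u_t-\Delta u + \nabla P &= T\hat{e}\\
		\nabla \cdot u &= 0.
	\end{split}
\end{equation}
The unit vector $\hat e$ gives the direction of buoyancy. The point $X=(x,z)$ ranges over a smooth periodic cylinder, rotated so as to be horizontal: a smooth, simply connected domain $\Omega\subset\R\times[-\lambda,\lambda]$ that is invariant under $x\mapsto x+\ell$. The period $\ell$ is regarded as part of the description of $\Omega$. With $\eta$ the outer normal and $\omega=\partial_zu_1-\partial_xu_2$ the vorticity, the boundary conditions are
\begin{equation}\label{bc}
	\partial_\eta T=0,\qquad u\cdot\eta=0,\qquad \omega=0\qquad\text{on }\partial\Omega.
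\end{equation}
The reaction $f$ is smooth on $\overline\Omega\times\R$, $\ell$-periodic in $x$, and of ignition type. Thus there are $0<\theta_0<r_1<r_2<1$ and $f_0>0$ such that, for $X\in\Omega$,
\begin{equation}\label{ignition}
	\begin{aligned}
		f(X,r)&=0\ \text{ for } r\le\theta_0, &\qquad f(X,r)&>0\ \text{ for } \theta_0<r<1,\\
		f(X,r)&\le0\ \text{ for } r\ge1, &\qquad f(X,r)&\ge f_0\ \text{ for } r_1<r<r_2.
	\end{aligned}
\end{equation}
We usually abbreviate $f(X,T)$ to $f(T)$.

Pulsating fronts were introduced by Shigesada, Kawasaki and Teramoto~\cite{SKT}. For ignition nonlinearities and a prescribed periodic flow, they were constructed by Xin~\cite{Xin} and, in general periodic domains, by Berestycki and Hamel~\cite{BH}. When the flow is driven by the temperature, the comparison principle is lost. The Cauchy problem for the coupled system was treated by Malham and Xin~\cite{MX}. Berestycki, Constantin and Ryzhik~\cite{BCR} found traveling waves in flat, slanted strips, and their result was carried over to no slip conditions and to higher dimensions in~\cite{CLR,Lew,LM}. For periodic cylinders, the only proof we know is the one in~\cite{Hen}.

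\subsubsection*{Pulsating fronts}

Given $c>0$, we write
\[
	s=x-ct,\qquad \tau=\ell/c,
\]
and we call a function $v$ on $\R\times\overline\Omega$ \emph{$c$-pulsating} if $v(t+\tau,x,z)=v(t,x-\ell,z)$. A \emph{pulsating front} is a triple $(c,T,u)$, where $c>0$ and $(T,u)$ is a $c$-pulsating solution of \eqref{pde}--\eqref{bc} such that, for some $\theta_-\in(0,1]$,
\begin{equation}\label{limits}
	\lim_{s\to+\infty}T=0,\qquad \lim_{s\to-\infty}T=\theta_-,\qquad \lim_{s\to\pm\infty}u=0
\end{equation}
uniformly. In particular, these are the limits as $x\to\pm\infty$ at any fixed time.

\subsubsection*{The space-time cell}

We work in the original variables throughout. Let $K=\{X\in\overline\Omega:0\le x\le\ell\}$, and let $M$ be the quotient of $\R\times\Omega$ by the shift $(t,x)\mapsto(t+\tau,x+\ell)$. A $c$-pulsating function that is non-negative or integrable on $M$ can be integrated over either of two fundamental domains:
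\[
	\int_Mv=\int_0^\tau\!\!\int_\Omega v\,dXdt=\int_\R\int_K v\,dXdt.
\]
Each slab $\{a<s<a+1\}$ has volume $|K|/c$ in $M$. For a $c$-pulsating function, a uniform limit as $s\to\mp\infty$ is the same as a uniform limit on $K$ as $t\to\pm\infty$.

\subsubsection*{The main result}

\begin{thm}\label{main}
Let $f$ satisfy \eqref{ignition}. Then \eqref{pde}--\eqref{bc} has a pulsating front $(c,T,u)$ with $c>0$, $0\le T\le1$ and $f(T)\not\equiv0$. The functions $T$ and $u$ are smooth, with bounded derivatives of all orders. Furthermore, there is $\kappa>0$, depending only on $\Omega$, such that $\theta_-=1$ whenever
\begin{equation}\label{small}
	f(X,r)\le\kappa\,(r-\theta_0)_+^2\qquad\text{for all } X\in\Omega,\ 0\le r\le1.
\end{equation}
\end{thm}

This contains Theorem 1.1 of~\cite{Hen}. There the regularity is $C^{1+\alpha,2+\alpha}$, and the condition for $\theta_-=1$ is $f\le C_{\Omega,p}(r-\theta_0)_+^p$ with $p>2$. Since $(r-\theta_0)_+\le1$, one may take $C_{\Omega,p}=\kappa$ for every $p\ge2$. The exponent $2$ is the one known for flat strips~\cite{BCR}.

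The proof in~\cite{Hen} passes to a moving frame, where the equations are degenerate elliptic. It truncates the cylinder, adds an elliptic regularization, mollifies the vorticity, and solves the resulting problem by degree theory. The three approximations are then removed one at a time, and each removal needs new estimates and a new lower bound on the speed. Three observations let us dispense with all of this.

First, the fluid equation is linear and its semigroup decays, so $0\le T\le1$ already bounds $u$ and its stream function. Second, a bounded stream function gives an exponentially weighted energy estimate for every $c>0$, whatever the size of the flow ahead of the front. The linear temperature equation can therefore be solved directly on $\R\times\Omega$. Third, the trivial solution can be excluded by a heat source behind the front that is switched on only for small $c$. If the source is on, then $T$ connects $1$ to $0$, so it burns at a definite rate at every instant, and $c$ cannot be small. Hence the source is off at any fixed point, and the fixed point solves \eqref{pde} exactly.

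Several ingredients are borrowed. The normalization $\sup_{s\ge0}T=\theta_0$, and the use of its defect to update $c$, are classical~\cite{BNS,BCR,Hen}. Pulsating fronts have been constructed from the parabolic equation, without elliptic regularization, for other problems in~\cite{BM,BMR,GM,DD}. The fluid equation is solved in the whole cylinder in~\cite{LM}. The weighted estimate is the one behind Gaussian bounds~\cite{Dav}, with the drift put in divergence form as in~\cite{Osa}. Bounding the speed through the burning rate is in the spirit of~\cite{CKOR}. The plan of deducing $\theta_-=1$ from a minimum principle and a Poincar\'e inequality comes from~\cite{BCR,Lew,Hen}, and the multiplier $T_t$ is used in~\cite{BH,Hen}.

In Section~\ref{sec:linear} we solve the linear problems for the velocity and the temperature. In Section~\ref{sec:fixed} we find the front. Section~\ref{sec:left} is needed only for the last assertion of Theorem~\ref{main}. No result of~\cite{Hen} is used.

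\subsubsection*{Standard estimates}

For non-integer $\beta>0$, let $\cC^\beta$ be the parabolic H\"older space of order $\beta$ in $X$ and $\beta/2$ in $t$, with the norm taken over all of $\R\times\overline\Omega$. We use the following linear theory, for which see~\cite[Chapters III--IV]{LSU} and~\cite[Chapters IV--VII]{Lie}. The constants are uniform because $\Omega$ is periodic. Let $u$ be a bounded vector field and let $v$ be a bounded classical solution of $v_t+u\cdot\nabla v-\Delta v=h$, with $v=0$ or $\partial_\eta v=0$ on $\partial\Omega$.
\begin{itemize}
\item[(P1)] By the $W^{2,1}_q$ estimates, $\|v\|_{\cC^{3/2}}\le C(\|v\|_\infty+\|h\|_\infty)$, with $C=C(\Omega,\|u\|_\infty)$.
\item[(P2)] By the Schauder estimates, $\|v\|_{\cC^{2+\beta}}\le C(\|v\|_\infty+\|h\|_{\cC^\beta})$, with $C=C(\Omega,\beta,\|u\|_{\cC^\beta})$.
\item[(P3)] If $h\le0$ and $\partial_\eta v=0$, then $v(t,X)\le C\|v_+\|_{L^2((t-1,t)\times(\Omega\cap B_1(X)))}$, with $C=C(\Omega,\|u\|_\infty)$.
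\end{itemize}
If $v$ is defined only for $t\ge t_0$, then (P1) and (P2) hold for $t\ge t_0+1$. Also, the linear Neumann problem with zero initial data, and with lower order coefficients and source in $\cC^{1/2}$, has a solution that is $\cC^{5/2}$ on bounded time intervals.

\section{The Linear Problem}\label{sec:linear}

In this section we freeze the temperature and the speed. We first construct the flow generated by a given temperature, and then the new temperature carried by that flow. The outcome is Proposition~\ref{linear}.

\subsubsection*{A bound on velocity by temperature}

Let $\nabla^\perp=(\partial_z,-\partial_x)$. We look for $u=\nabla^\perp\Psi$, where
\begin{equation}\label{stream}
	\omega_t-\Delta\omega=\hat e\cdot\nabla^\perp T,\qquad \Delta\Psi=\omega,\qquad \omega=\Psi=0\ \text{ on }\partial\Omega.
\end{equation}
Let $\Gamma_r(X,X')$ be the kernel of the Dirichlet heat semigroup $e^{r\Delta}$ of $\Omega$. There are $C,\gamma>0$ such that
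\begin{equation}\label{kernel}
	|\nabla_X^i\nabla_{X'}^j\Gamma_r(X,X')|\le Cr^{-1-(i+j)/2}\,e^{-\gamma r-\gamma|X-X'|^2/r}\qquad(i\le2,\ j\le1).
\end{equation}
For $i=j=0$ this follows by comparison with the kernel of a flat strip containing $\Omega$. The derivative bounds then follow, with a smaller $\gamma$, from local estimates up to the boundary for the heat equation on parabolic cylinders of radius $\frac12\min(1,\sqrt r)$, applied in $X'$ and then in $X$. For a bounded continuous function $T$ we define
\begin{equation}\label{Psi}
	\Psi[T](t,X)=\int_0^\infty\!\!\int_\sigma^\infty\!\!\int_\Omega \hat e\cdot\nabla^\perp_{X'}\Gamma_r(X,X')\,T(t-\sigma,X')\,dX'\,dr\,d\sigma,\qquad u[T]=\nabla^\perp\Psi[T].
\end{equation}
These linear maps vanish on constants and commute with time shifts and with $x\mapsto x+\ell$. Since $\Psi[T]=0$ on $\partial\Omega$, the divergence free field $u[T]$ is tangent to the boundary.

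\begin{lem}\label{flow}
There are a constant $U$ and a function $N\in L^1(0,\infty)$, both depending only on $\Omega$, such that $\Psi=\Psi[T]$ and $u=u[T]$ have the following properties.
\begin{itemize}
\item[(a)] We have $|\Psi|+|u|+|\nabla u|\le U\|T\|_\infty$ and $\|u\|_{\cC^{1/2}}\le C\|T\|_{\cC^{1/2}}$. If $T_n\to T$ boundedly and pointwise, then $u[T_n]\to u$ pointwise.
\item[(b)] If $\nabla T$ is bounded and $H(t)=\sup_{j\in\Z}\int_{K+(j\ell,0)}|\nabla T(t,X)|\,dX$, then
\[
	\|u(t)\|_{L^\infty(\Omega)}\le\int_0^\infty N(\sigma)H(t-\sigma)\,d\sigma.
\]
\item[(c)] If $T\in\cC^\beta$ with $\beta>2$, then $u\in\cC^\beta$, and $u$ satisfies its equations and boundary conditions in \eqref{pde}--\eqref{bc}.
\end{itemize}
\end{lem}
\begin{proof}
(a) Integrating first in $X'$ and $\sigma$, we get from \eqref{kernel} that
\[
	|\nabla^i\Psi|\le C\|T\|_\infty\int_0^\infty r^{(1-i)/2}e^{-\gamma r}dr,
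\]
which is finite for $i\le2$. Applying this bound to time differences of $T$ gives the H\"older estimate. The last claim follows by dominated convergence.

(b) Integrate by parts in \eqref{Psi} to move $\nabla^\perp_{X'}$ onto $T$, and sum the Gaussian factor over the cells. This gives the claim with $N(\sigma)=C\int_\sigma^\infty r^{-3/2}(1+\sqrt r)e^{-\gamma r}dr$, which is integrable.

(c) The same integration by parts shows that
\[
	\Psi(t)=-\int_0^\infty e^{r\Delta}\omega(t)\,dr,\qquad\text{where}\quad\omega(t)=\int_0^\infty e^{\sigma\Delta}\big(\hat e\cdot\nabla^\perp T(t-\sigma)\big)d\sigma.
\]
Hence \eqref{stream} holds, and $\omega\in\cC^{\beta+1}$ by (P2). The elliptic Schauder estimates, applied to $\Psi$ and to its time derivatives and differences, give $u\in\cC^{\beta+1}$. By \eqref{stream}, the field $u_t-\Delta u-T\hat e$ is curl free, so it is a gradient.
\end{proof}

\begin{rem}
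The last sentence is our only use of simple connectivity, and the same step is implicit in~\cite{Hen}. If $\Omega$ has holes, everything below remains valid for the stream function formulation \eqref{stream}, which is the system solved in~\cite{Hen}. The pressure is then defined locally.
\end{rem}

\subsubsection*{A weighted bound on temperature}

For the rest of this section we fix $c>0$ and a $c$-pulsating function $T\in\cC^{1/2}$ with $0\le T\le1$. We let $\Psi=\Psi[T]$ and $u=u[T]$, and we set
\[
	\cL=\partial_t+u\cdot\nabla-\Delta,\qquad \|v(t)\|_\mu=\|e^{\mu s}v(t,\cdot)\|_{L^2(\Omega)},\qquad\text{where}\quad 0<\mu\le\frac{c}{2(1+U^2)}.
\]
If $\phi$ does not depend on $z$ and decays as $|x|\to\infty$, then two integrations by parts give
\begin{equation}\label{drift}
	\int_\Omega\phi\,u\cdot\nabla v=-\int_\Omega\phi_x\Psi_zv=\int_\Omega\phi_x\Psi v_z.
\end{equation}

\begin{lem}\label{weighted}
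Let $v\ge0$ be bounded and Lipschitz on $[t_0,t_1]\times\overline\Omega$. Suppose that, on the set where $v>0$, it satisfies $\cL v\le h$ and the Neumann condition classically. Then
\[
	\|v(t_1)\|_\mu\le e^{-c\mu(t_1-t_0)/2}\|v(t_0)\|_\mu+\frac{2}{c\mu}\sup_t\|h(t)\|_\mu.
\]
In particular, if the hypotheses hold for all times with $h=0$, and $\sup_t\|v(t)\|_\mu<\infty$, then $v\equiv0$.
\end{lem}
\begin{proof}
Let $\rho(x)=e^{\mu(R-|x-R|)}$, so that $|\rho'|=\mu\rho$. Multiply the inequality by $\rho^2(v-\delta)_+$, integrate by parts using \eqref{drift}, and let $\delta\downarrow0$. We obtain
\begin{align*}
	\frac12\frac{d}{dt}\int_\Omega\rho^2v^2
	&\le-\int_\Omega\rho^2|\nabla v|^2-2\int_\Omega\rho\rho'v\,(v_x+\Psi v_z)+\int_\Omega\rho^2vh\\
	&\le\mu^2(1+U^2)\int_\Omega\rho^2v^2+\int_\Omega\rho^2vh.
\end{align*}
Thus $\frac{d}{dt}\|\rho v\|_{L^2}\le\frac{c\mu}2\|\rho v\|_{L^2}+\|\rho h\|_{L^2}$. Apply Gronwall's inequality, let $R\to\infty$ so that $\rho\uparrow e^{\mu x}$, and multiply by $e^{-c\mu t_1}$. For the last claim, let $t_0\to-\infty$.
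\end{proof}

\subsubsection*{The new temperature and its limits}

\begin{prop}\label{linear}
Let $V\in\cC^{1/2}$ be $c$-pulsating, with $0\le V\le V_0\one_{\{s\le1\}}$ for a constant $V_0$. Then the problem
\begin{equation}\label{S}
	\cL S=V(1-S)\ \text{ in }\R\times\Omega,\qquad\partial_\eta S=0\ \text{ on }\R\times\partial\Omega,\qquad\sup_t\|S(t)\|_\mu<\infty
\end{equation}
has exactly one bounded classical solution. It is $c$-pulsating, takes values in $[0,1]$, and satisfies
\begin{gather}
	|S(t,X)-S(t',X')|\le A\big(|t-t'|^{1/2}+|X-X'|\big),\label{lip}\\
	\|S(t)\|_\mu\le B/c,\qquad S\le Bc^{-1/2}e^{-\mu s/2},\label{decay}
\end{gather}
where $A=A(\Omega,V_0)\ge1$ and $B=B(\Omega,V_0,\mu)$. As $s\to-\infty$, it tends uniformly to a constant $\theta$, and
\begin{equation}\label{balance}
	\int_MV(1-S)=\theta|K|,\qquad\int_M|\nabla S|^2\le\theta|K|.
\end{equation}
\end{prop}
\begin{proof}
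\emph{Existence and uniqueness.} Let $S_n$ solve the equation and the boundary condition for $t>-n$, with $S_n(-n)=0$. Lemma~\ref{weighted}, applied to $(-S_n)_+$ and $(S_n-1)_+$ with $h=0$, gives $0\le S_n\le1$. Applied to $S_n$ with $h=V_0\one_{\{s\le1\}}$, it gives $\|S_n(t)\|_\mu\le B/c$. By (P1) and (P2), a subsequence converges locally to a solution $S\in\cC^{5/2}$ with the same bounds, and (P1) gives \eqref{lip}. Uniqueness follows by applying Lemma~\ref{weighted} to the absolute value of the difference of two solutions. Since $S(t+\tau,x+\ell,z)$ is also a solution, $S$ is $c$-pulsating.

If $S(t,X)=a$, then $S(t,\cdot)\ge a/2$ on $\Omega\cap B_{a/(2A)}(X)$, a set of area at least $a^2/C$. Therefore $a^4e^{2\mu(s-1)}\le C\|S(t)\|_\mu^2$, which proves \eqref{decay} after enlarging $B$.

\emph{The left limit.} Let $h=V(1-S)\ge0$, and let $\Phi(r)$ be either $r$ or $r-r^2/2$. Then $\cL\Phi(S)$ equals $h$ or $(1-S)h+|\nabla S|^2$, respectively, and so it is non-negative. Let $\zeta(s)$ be the piecewise linear cutoff that rises from $0$ to $1$ on $[a,a+1]$ and returns to $0$ on $[b,b+1]$. Integrating by parts over $(0,\tau)\times\Omega$ and using \eqref{drift}, we find
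\begin{equation}\label{identity}
	\int_M\zeta(s)\,\cL\Phi(S)=\int_M\zeta'(s)\Big(c\,\Phi(S)+\Phi'(S)(S_x+\Psi S_z)\Big).
\end{equation}
The right side is bounded independently of $a$ and $b$, so $\nabla S\in L^2(M)$. As $\nabla S$ is uniformly continuous, it tends to zero as $|s|\to\infty$.

Now let $t_n\to+\infty$. Along a subsequence, $S(\cdot+t_n,\cdot)$ converges locally, with its derivatives, to a function of $t$ alone. This function is $\tau$-periodic because $S$ is $c$-pulsating, and non-decreasing because $h\ge0$. Hence it is a constant $\theta$. In \eqref{identity}, let $b\to+\infty$ and then take $a=-ct_n\to-\infty$. The result is
\[
	\int_M\cL\Phi(S)=\Phi(\theta)|K|.
\]
The two choices of $\Phi$ give \eqref{balance}. The first of them also shows that $\theta$ does not depend on the sequence $t_n$, so $S\to\theta$ as $s\to-\infty$.
\end{proof}

\section{Solution of the Coupled Problem}\label{sec:fixed}

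In this section we prove the existence part of Theorem~\ref{main}, in the following form.

\begin{prop}\label{existence}
There is a pulsating front $(c,T,u)$ with $0\le T\le1$ and $u=u[T]$, such that $T$ and $u$ have bounded derivatives of all orders, $\theta_-\in(0,\theta_0]\cup\{1\}$, and
\begin{equation}\label{frontbalance}
	\int_Mf(T)=\theta_-|K|,\qquad\int_M|\nabla T|^2\le\theta_-|K|.
\end{equation}
\end{prop}

By \eqref{ignition} and continuity, $f(X,1)=0$. We may therefore write $f(X,r)=q(X,r)(1-r)$, with $q$ smooth and non-negative on $\overline\Omega\times[0,1]$. We fix $V_0=1+\max q$, and with it the constant $A$ in \eqref{lip}. The point of the next lemma is that $A$ depends on neither $c$ nor $\mu$.

\subsubsection*{A lower bound on the speed}

\begin{lem}\label{speed}
There is $c_0>0$, depending only on $\Omega$ and $f$, with the following property. If the solution in Proposition~\ref{linear} satisfies $V(1-S)\ge f(S)$ and $\theta=1$, then $c\ge2c_0$.
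\end{lem}
\begin{proof}
At each time, $S(t,\cdot)$ has limits $1$ and $0$ at the two ends of $\Omega$, so it equals $(r_1+r_2)/2$ at some point. By \eqref{lip} and \eqref{ignition}, $f(S)\ge f_0$ within distance $(r_2-r_1)/(2A)$ of that point. Thus $\int_\Omega f(S)\,dX\ge\delta$ for all $t$, where $\delta=\delta(\Omega,f)>0$. Integrating over $(0,\tau)$ and using \eqref{balance} gives $\delta\ell/c\le|K|$. Take $c_0=\delta\ell/(2|K|)$.
\end{proof}

\subsubsection*{The fixed point}

Fix $\mu=c_0/(2(1+U^2))$, which is admissible for every $c\ge c_0$. This fixes $B$ in \eqref{decay}. Choose $c_1>2c_0$ with $Bc_1^{-1/2}<\theta_0$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The strength of the heat source is
\[
	\eps(c)=(2-c/c_0)_+ .
\]
For $c\ge c_0$ it lies in $[0,1]$, and it vanishes exactly when $c\ge2c_0$.

We rescale time so that the periodicity does not depend on $c$. Let $\cQ$ be the set of $1$-pulsating functions $\Theta:\R\times\overline\Omega\to[0,1]$ such that
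\[
	|\Theta(t,X)-\Theta(t',X')|\le A\big(c_0^{-1/2}|t-t'|^{1/2}+|X-X'|\big).
\]
This set is convex. By the Arzel\`a--Ascoli theorem it is compact for the norm $\sup e^{-|t|-|x|}|\Theta|$, which induces locally uniform convergence on $\cQ$.

\begin{proof}[Proof of Proposition \ref{existence}]
Given $(c,\Theta)\in[c_0,c_1]\times\cQ$, let $S$ be the solution of \eqref{S} with
\[
	T(t,X)=\Theta(ct,X),\qquad u=u[T],\qquad V=\chi(s)\big(q(X,T)+\eps(c)\big).
\]
Let $m=\sup_{s\ge0}S$, let $\Pi$ be the nearest point projection of $\R$ onto $[c_0,c_1]$, and define
\[
	\mathcal F(c,\Theta)=\big(\Pi(c+m-\theta_0),\ S(\cdot/c,\cdot)\big).
\]
By \eqref{lip}, $\mathcal F$ maps $[c_0,c_1]\times\cQ$ into itself.

To see that $\mathcal F$ is continuous, let $(c_n,\Theta_n)\to(c,\Theta)$. By Lemma~\ref{flow}(a), the coefficients $u_n$ and $V_n$ are bounded in $\cC^{1/2}$ and converge pointwise to $u$ and $V$. The solutions $S_n$ are then bounded in $\cC^{5/2}$. Any local limit of them solves \eqref{S}, the weighted bound being inherited from \eqref{decay}. By uniqueness, $S_n\to S$ locally uniformly. Periodicity and the uniform decay in \eqref{decay} then give $m_n\to m$.

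Schauder's theorem now provides a fixed point, at which $S=T$ and $c=\Pi(c+m-\theta_0)$. Let $\theta_-$ be the left limit of $T$. We show that the cutoff and the source have both disappeared, and that $T\not\equiv0$.

If $m>\theta_0$, then $c=c_1$, and \eqref{decay} gives $m\le Bc_1^{-1/2}<\theta_0$, a contradiction. So $m\le\theta_0$. Hence $f(T)=0$ for $s\ge0$, so that $\chi f(T)=f(T)$ and
\[
	\cL T=f(T)+\eps(c)\chi(s)(1-T).
\]
By \eqref{balance}, the right side is integrable on $M$. If $\eps(c)>0$, this forces $\theta_-=1$. But then Lemma~\ref{speed} gives $c\ge2c_0$, that is, $\eps(c)=0$. Therefore $\eps(c)=0$, which means that $c\ge2c_0$ and $\cL T=f(T)$. Finally, $m<\theta_0$ would force $c=c_0$. We conclude that $m=\theta_0$.

It remains to collect the properties of the solution. Starting from $T\in\cC^{5/2}$ and applying Lemma~\ref{flow}(c) and (P2) in turn, we find that $T,u\in\cC^\beta$ for all $\beta$ and that \eqref{pde}--\eqref{bc} hold. The limits of $T$ and \eqref{frontbalance} come from Proposition~\ref{linear}. If $t_n\to\pm\infty$, then $T(\cdot+t_n,\cdot)$ tends to a constant, so $u(t_n,\cdot)\to0$ by Lemma~\ref{flow}(a). This convergence is uniform on $K$ because $\nabla u$ is bounded, and \eqref{limits} follows.

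If $f(T)\equiv0$, then Lemma~\ref{weighted} gives $T\equiv0$, contradicting $m=\theta_0$. Thus $\theta_->0$ by \eqref{frontbalance}. Since $f(T)$ is integrable on $M$, we also have $f(\cdot,\theta_-)\equiv0$, and so $\theta_-\notin(\theta_0,1)$.
\end{proof}

\section{The Temperature Behind the Front}\label{sec:left}

Let $(c,T,u)$ be the front of Proposition~\ref{existence}. To finish, we must exclude $\theta_-\le\theta_0$ when \eqref{small} holds. We do this by bounding the overshoot $\int_M(T-\theta_-)_+^2$.

The minimum principle provides a point with $T\le\theta_-$ on each slice $\{s=\mathrm{const}\}$. Such a slice takes time $\tau$ to cross a cell, and $\tau$ may be large, so the Poincar\'e inequality involves $\tau T_t$. Our main task is to bound this term independently of $c$. The argument in~\cite{Hen} relies instead on the monotonicity of $t\mapsto\min_KT(t,\cdot)$. Since $\{t\}\times K$ does not separate $M$, we do not see how to obtain that property from the maximum principle, and we do not use it.

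In this section $C$ depends only on $\Omega$, and $\|\cdot\|$ is the norm of $L^2(M)$. We fix a bounded, connected Lipschitz domain $K'\subset\Omega$ that contains $\Omega\cap\{-1<x<\ell+1\}$.

\subsubsection*{A bound on the overshoot by the derivatives}

\begin{lem}\label{overshoot}
We have $\displaystyle\int_M(T-\theta_-)_+^2\le C\big(\|\nabla T\|^2+(1+\tau)^2\|T_t\|^2\big)$.
\end{lem}
\begin{proof}
We first claim that each set $[t_0,t_0+\tau]\times K$ contains a point where $T\le\theta_-$. Otherwise $T>k$ on this set for some $k>\theta_-$, and by periodicity $T>k$ on the whole slice $\{s=-ct_0\}$. Since $\cL T\ge0$, Lemma~\ref{weighted} shows that $(k-T)_+\one_{\{s<-ct_0\}}$ vanishes. This contradicts $T\to\theta_-$.

Let $I$ be a closed interval of length $\Lambda=1+\tau$, let $k$ now be the mean of $T$ over $I\times K'$, and put
\[
	E=\int_{I\times K'}\big(|\nabla T|^2+\Lambda^2T_t^2\big).
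\]
The Poincar\'e inequalities on $K'$ and on $I$ give $\int_{I\times K'}(T-k)^2\le CE$. Consequently
\[
	\sup_{t\in I}\int_{K'}(T-k)^2\le\frac1\Lambda\int_{I\times K'}(T-k)^2+2\int_{I\times K'}|T-k|\,|T_t|\le\frac{CE}\Lambda.
\]
By the claim, there is $(t_*,X_*)$ with $[t_*-1,t_*]\subset I$, $X_*\in K$ and $T(t_*,X_*)\le\theta_-$. Applying (P3) to $k-T$ at this point gives $(k-\theta_-)_+^2\le CE/\Lambda$. Therefore
\[
	\int_{I\times K}(T-\theta_-)_+^2\le2\int_{I\times K}(T-k)^2+2\Lambda|K|(k-\theta_-)_+^2\le CE.
\]
Sum this over intervals $I$ that tile $\R$. The lemma follows because finitely many cells cover $K'$.
\end{proof}

\subsubsection*{A bound on the time derivative by the speed}

We need an interpolation inequality that uses only an upper bound on the Laplacian, so that the reaction can be dropped. The bounded test function in its proof is of the kind used by Boccardo and Gallou\"et~\cite{BG}.

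\begin{lem}\label{onesided}
Let $v\in C^2(\overline\Omega)$ have bounded derivatives and satisfy $\Delta v\le g$ in $\Omega$ and $\partial_\eta v=0$ on $\partial\Omega$. If $\nabla v$ and $g$ belong to $L^2(\Omega)$, then
\[
	\Big(\int_K|\nabla v|\Big)^2\le C\|\nabla v\|_{L^2(\Omega)}\|g\|_{L^2(\Omega)}.
\]
\end{lem}
\begin{proof}
We may assume that $v$ has mean zero on $K'$ and that $a=\int_{K'}|\nabla v|>0$. The planar Sobolev--Poincar\'e inequality gives $\int_{K'}v^2\le Ca^2$. For $R\ge1$, let $\rho=e^{-|x|/R}$. Multiplying $\Delta v\le g$ by $\rho\,(\frac\pi2-\arctan\frac va)\ge0$ and integrating by parts, we get
\[
	J:=\int_\Omega\rho\,\frac{a|\nabla v|^2}{a^2+v^2}\le\pi\int_\Omega\rho\Big(|g|+\frac{|\nabla v|}R\Big)\le C\big(R^{1/2}\|g\|_{L^2}+R^{-1/2}\|\nabla v\|_{L^2}\big).
\]
By the Cauchy--Schwarz inequality, $a^2\le CJ\int_{K'}(a^2+v^2)/a\le CJa$. Hence
\[
	a\le C\big(R^{1/2}\|g\|_{L^2}+R^{-1/2}\|\nabla v\|_{L^2}\big).
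\]
This also holds for $0<R<1$, because $a\le C\|\nabla v\|_{L^2}$. Minimize over $R>0$.
\end{proof}

\begin{lem}\label{time}
There is $\kappa_0=\kappa_0(\Omega)>0$ such that, if $f(T)\le\kappa_0$ and $\theta_-\le\theta_0$, then $(1+\tau)^2\|T_t\|^2\le C\theta_-$.
\end{lem}
\begin{proof}
Define
\[
	g=T_t+u\cdot\nabla T=\Delta T+f(T),\qquad Z=\|u\cdot\nabla T\|,
\]
and the $\tau$-periodic functions
\[
	D(t)=\int_\Omega|\nabla T(t)|^2dX,\qquad G(t)=\|u(t)\|_{L^\infty(\Omega)}.
\]
By \eqref{frontbalance} and $|u|\le U$,
\begin{equation}\label{basic}
	\int_0^\tau D\le\theta_-|K|\le|K|,\qquad Z^2\le C\theta_-,\qquad\|f(T)\|^2\le\kappa_0|K|.
\end{equation}
We will bound $\|T_t\|$ by $Z$, then $Z$ by $D^*=\max D$, and then $D^*$ by a small multiple of $Z$ plus the mean of $D$.

\emph{Step 1.} For $\rho=e^{-|x|/R}$, we have
\[
	\frac12\frac d{dt}\int_\Omega\rho|\nabla T|^2=\int_\Omega\rho\,T_t\big(f(T)-T_t-u\cdot\nabla T\big)-\int_\Omega\rho'T_tT_x.
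\]
Integrate from a time at which $D$ is finite. Since $\nabla T$ and $f(T)$ are in $L^2(M)$, this bounds $\iint\rho T_t^2$ over a period, uniformly in $R\ge1$. Letting $R\to\infty$, we find that $T_t\in L^2(M)$ and that $D$ is absolutely continuous, with
\begin{equation}\label{Dprime}
	D'=2\int_\Omega T_t\,\big(f(T)-g\big)\,dX.
\end{equation}
Integrate this over a period and use the fundamental domain $\R\times K$. Because $\theta_-\le\theta_0$,
\[
	\int_MT_t\,g=\int_MT_t\,f(T)=\int_K\int_0^{\theta_-}f(X,r)\,dr\,dX=0.
\]
As $u\cdot\nabla T=g-T_t$, it follows that
\begin{equation}\label{pyth}
	\|T_t\|^2+\|g\|^2=Z^2.
\end{equation}

\emph{Step 2.} Let $H$ be as in Lemma~\ref{flow}(b). It is $\tau$-periodic, so Minkowski's inequality gives $\|G\|_{L^r(0,\tau)}\le C\|H\|_{L^r(0,\tau)}$ for $r=2,4$. Clearly $H^2\le CD$. Since $\Delta T\le g$, Lemma~\ref{onesided}, applied to the translates of $T(t,\cdot)$, gives $H^4\le CD\int_\Omega g^2dX$ for almost every $t$. Using \eqref{basic} and \eqref{pyth}, we obtain
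\begin{equation}\label{G}
	\int_0^\tau G^2\le C,\qquad\int_0^\tau G^4\le CD^*Z^2.
\end{equation}
Also $\int_0^\tau D^2\le|K|D^*$. Hence
\[
	Z^2\le\int_0^\tau G^2D\le\Big(\int_0^\tau G^4\Big)^{1/2}\Big(\int_0^\tau D^2\Big)^{1/2}\le CD^*Z,
\]
that is, $Z\le CD^*$.

\emph{Step 3.} Since $-2T_t\,g\le\frac12|u\cdot\nabla T|^2$, equation \eqref{Dprime} gives
\[
	D'\le\tfrac12G^2D+2\int_\Omega|T_t|f(T)\,dX.
\]
Apply Gronwall's inequality over one period, starting at a minimum point of $D$. By \eqref{basic}, \eqref{pyth} and \eqref{G},
\[
	D^*\le C\big(\min D+\|f(T)\|\,\|T_t\|\big)\le C\big(\theta_-/\tau+\sqrt{\kappa_0}\,Z\big).
\]
If $\kappa_0$ is small, this and Step 2 give $Z\le C\theta_-/\tau$. Together with $Z^2\le C\theta_-$ and $\|T_t\|\le Z$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{existence} provides the front and its regularity, and $f(T)\not\equiv0$ because $\theta_->0$ in \eqref{frontbalance}. Suppose that \eqref{small} holds with $\kappa\le\kappa_0$, but that $\theta_-\ne1$. Then $0<\theta_-\le\theta_0$ and $f(T)\le\kappa_0$. By \eqref{frontbalance} and Lemmas~\ref{overshoot} and~\ref{time},
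\[
	\theta_-|K|=\int_Mf(T)\le\kappa\int_M(T-\theta_-)_+^2\le C\kappa\,\theta_-.
\]
This is impossible if $\kappa<|K|/C$. Since $\kappa_0$ and $C$ depend only on $\Omega$, the theorem follows.
\end{proof}

\end{document}
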